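\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm M_2}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bs}{\backslash}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

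\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bessel integrals of paramodular newforms]{Bessel integrals of paramodular newforms and the paramodular B\"ocherer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a Siegel paramodular newform of degree two, squarefree level and weight $k\geq2$ which is not a Gritsenko lift. If $k=2$, assume that $\Phi$ is tempered. We evaluate the local Bessel integrals of $\Phi$ for all quadratic orders and their primitive characters, and deduce the paramodular B\"ocherer conjecture of Ryan and Tornar\'ia for $\Phi$. Their generalization to pairs of quadratic twists turns out to be false as stated. We prove it after correcting its local factors at the primes that divide both the level and a twisting discriminant.
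\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq1$ be squarefree and let $k\geq2$. Write $S_k(K(N))$ for the space of Siegel cusp forms of weight $k$ for the paramodular group
\[
K(N):=\Sp_4(\Q)\cap\left(\begin{smallmatrix}\Z&\Z&N^{-1}\Z&\Z\\ N\Z&\Z&\Z&\Z\\ N\Z&N\Z&\Z&N\Z\\ N\Z&\Z&\Z&\Z\end{smallmatrix}\right).
\]
Let $\CQ_N$ be the set of positive definite forms $T=[Na,b,c]=\smat{Na}{b/2}{b/2}{c}$ with $a,b,c\in\Z$, and call $T$ primitive if $\gcd(a,b,c)=1$. The group $\Gamma_0(N)$ acts on $\CQ_N$ by $T[\gamma]:=\gamma^{\rm t}T\gamma$, and $w(T)$ denotes the order of the stabilizer of $T$. Every $\Phi\in S_k(K(N))$ has an expansion
\[
\Phi(Z)=\sum_{T\in\CQ_N}a(T)e^{2\pi i\tr(TZ)}
\]
whose coefficients are $\Gamma_0(N)$-invariant.

Let $\ell$ and $D$ be fundamental discriminants (we allow $1$) with $\ell D<0$, and write $\Delta:=\ell D=\Delta_0M^2$ with $\Delta_0$ fundamental. The primes dividing $M$ are those dividing both $\ell$ and $D$. Ryan and Tornar\'ia \cite{RT16} define a genus character on forms $T\in\CQ_N$ of discriminant $\Delta$, modelled on that of \cite{GKZ}. It is zero unless $T$ is primitive, in which case
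\[
\chi_\ell(T):=\kro{\ell}{n}\prod_{p\mid g}s_p,\qquad g=g(T):=\gcd(N,b,c,\ell).
\]
Here $n$ is any integer prime to $\ell$ represented by $\widetilde T:=[Na/g,b,cg]$. The sign $s_p$ is $\kro{-\ell/p}{p}$ for odd $p$, and $s_2=\kro{2}{\ell'}$ with $\ell'$ the odd part of $\ell$. For $\rho\in\Z/2N\Z$ with $\rho^2\equiv\Delta\pmod{4N}$, put
\[
B_\ell(D,\rho):=\sum_{T}\chi_\ell(T)\frac{a(T)}{w(T)},\qquad B_\ell(D):=\frac12\sum_\rho|B_\ell(D,\rho)|,
\]
where $T$ runs over the $\Gamma_0(N)$-classes of discriminant $\Delta$ with $b\equiv\rho\pmod{2N}$.

Suppose now that $\Phi$ is a newform and not a Gritsenko lift. Let $\pi$ be the representation of $\GSp_4(\A)$ that it generates, and let $\varepsilon_p$, for $p\mid N$, be its Atkin--Lehner signs. Global $L$-functions are taken without archimedean factors. Conjecture~C of \cite{RT16} asserts that
\begin{equation}\label{conjC}
B_\ell(D)^2=\alpha_{\ell D}\,k_\Phi\,|\ell D|^{k-1}L(\tfrac12,\pi\otimes\chi_\ell)L(\tfrac12,\pi\otimes\chi_D),\qquad
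\alpha_{\ell D}:=\prod_{p\mid N}\Bigl(1+\kro{\Delta_0}{p}\Bigr),
\end{equation}
for a constant $k_\Phi>0$.\footnote{Statements and labels are those of the arXiv version of \cite{RT16}. The absolute values in $B_\ell(D)$ are written there only for $\ell=1$; we use them for all $\ell$.} Conjecture~B is the weaker statement in which $\ell$ is fixed. Conjecture~A, the \emph{paramodular B\"ocherer conjecture}, goes back to \cite{RT11}. It concerns $\ell=1$, prime level $N=p$, even $k$ and $\varepsilon_p=1$. With $A(D):=\frac12\sum_\rho B_1(D,\rho)$, it asserts that
\begin{equation}\label{conjA}
|A(D)|^2=\Bigl(1+\kro Dp\Bigr)C_\Phi\,|D|^{k-1}L(\tfrac12,\pi\otimes\chi_D),
\end{equation}
where $C_\Phi\geq0$, and $C_\Phi=0$ if and only if $L(\frac12,\pi)=0$. Ryan and Tornar\'ia proved the counterpart of \eqref{conjA} for Gritsenko lifts and gave numerical evidence for nonlifts.

B\"ocherer's conjecture in level one is a theorem of Furusawa and Morimoto \cite{FM21}. In \cite{FM24} they prove Liu's refined formula \cite{Liu} for Bessel periods of all tempered cusp forms on $\GSp_4$, which reduces questions of this kind to local integrals. These integrals were computed in \cite{Liu,DPSS} when the representation and the character of the torus are unramified. Hsieh and Yamana \cite{HY} computed them for paramodular newforms when the torus is split and its character is unramified. So the case of \eqref{conjC} in which $\gcd(\ell,D)=1$ and every $p\mid N$ splits in $\Q(\sqrt\Delta)$ can be extracted from these works. The other cases involve newforms at ramified tori, or ramified characters. For ramified characters, even the spherical integral has only been bounded, by Comtat, Marzec-Ballesteros and Saha \cite{CMS}, who ask for its exact value.

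\emph{We assume throughout that $\pi$ is tempered.} For $k\geq3$ this is automatic \cite[Proposition 8.1]{FM24}. For $k=2$ it holds whenever the Euler factors of $\Phi$ are those of an abelian surface, which is the setting of the examples in \cite{RT16}. For $p\mid N$, define
\[
\alpha_p^*:=\begin{cases}
1+\chi_\ell(p)\chi_D(p),&p\nmid\ell D,\\
\frac12\bigl(1+\varepsilon_p(\chi_\ell(p)+\chi_D(p))\bigr),&p\text{ divides exactly one of }\ell,D,\\
1+\varepsilon_ps_p,&p\text{ divides both }\ell\text{ and }D.
\end{cases}
\]
Let $r$ be the number of prime factors of $N$, and let $\ip{\Phi,\Phi}$ be the Petersson integral of $\Phi$ over $K(N)\bs\mathcal H_2$, not divided by the volume.

\begin{theorem}\label{thm:main}
There is a constant $c_k>0$, depending only on $k$, such that for all fundamental discriminants $\ell,D$ with $\ell D<0$,
\[
B_\ell(D)^2=\Bigl(\prod_{p\mid N}\alpha^*_p\Bigr)k_\Phi\,|\ell D|^{k-1}L(\tfrac12,\pi\otimes\chi_\ell)L(\tfrac12,\pi\otimes\chi_D),
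\qquad k_\Phi:=\frac{2^{r-2}c_k\ip{\Phi,\Phi}}{N\,L(1,\pi,\Ad)}>0.
\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Conjecture A holds for $\Phi$.
\item Formula \eqref{conjC} holds whenever $\gcd(N,\ell,D)=1$ and $\gcd(N,\ell D)$ is $1$ or a prime.
\item Conjectures B and C fail for a newform in $S_{12}(K(3))$ and $(\ell,D)=(-3,12)$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} comes from a formula for arbitrary ring class characters, Theorem \ref{thm:ring}, which in turn rests on the following local result. Let $F$ be a nonarchimedean local field of characteristic zero with residue cardinality $q$, and put $\zeta(s):=(1-q^{-s})^{-1}$. Let $\CO$ be an order in a quadratic \'etale $F$-algebra $E$, and let $\Lambda$ be a unitary character of $E^\times/F^\times$ whose conductor is $\CO$. If $\CO$ is maximal, put $\eta=1,0,-1$ according as $E$ is split, ramified or inert. Otherwise put $\eta=0$. The Bessel integral $\alpha$ attached to these data is defined in \eqref{alpha}, and $\AI$ denotes automorphic induction.

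\begin{theorem}\label{thm:local}
Let $\pi$ be an irreducible generic tempered representation of $\GSp_4(F)$ with trivial central character, conductor $c(\pi)\leq1$ and root number $\varepsilon$. If $c(\pi)=1$, assume that $\eta\neq-1$. Then a paramodular newform $f^\circ\in\pi$ satisfies
\[
\frac{\alpha(f^\circ,f^\circ)}{\ip{f^\circ,f^\circ}}=\kappa\,(1+q^{-2})^{c(\pi)}(1-\eta q^{-1})\,\zeta(2)\zeta(4)\frac{L(\frac12,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)}.
\]
Here $\kappa:=1+\varepsilon\Lambda(\varpi_E)$ if $c(\pi)=1$ and $\CO$ is the maximal order of a ramified extension with uniformizer $\varpi_E$, and $\kappa:=1$ otherwise.
\end{theorem}

The case $c(\pi)=0$ answers the question of \cite{CMS}; see Remark \ref{rem:CMS}.

The strategy is taken from the work of D.~Liu and L.~Zhang \cite{LZ} on $\GL_{n+1}\times\GL_n$. They apply a Hecke operator to a newform inside a period and sort the summands by equivariance. This gives a linear equation between the unknown period and the known period of an auxiliary vector. Our auxiliary vector is supported in the open Bruhat cell, and our Hecke operators are those of the Siegel Levi subgroup. Hecke recursions for Bessel functions have a long history, see \cite{Su,PS}, and the passage from Bessel integrals to toric integrals by Siegel induction is also used in \cite{HY}.

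Section \ref{sec2} sets up the local notation. The integral of the auxiliary vector is computed in \S\ref{sec3}, and the Hecke relations that give Theorem \ref{thm:local} are proved in \S\ref{sec4}. The global statements are derived in \S\ref{sec5}.

\section{Preliminaries}\label{sec2}

Sections \ref{sec2}--\ref{sec4} are local, and $\pi$ is as in Theorem \ref{thm:local}. Let $\fo$ be the ring of integers of $F$, with maximal ideal $\fp=\varpi\fo$, and let $\psi$ be an additive character of conductor $\fo$.

\subsection{The group and the representation}
Let $a\mapsto\bar a$ be the adjugate on $\Mat$, and let $V\subset\Mat$ be the space of matrices of trace zero. Put $j:=\smat01{-1}0$. As in \cite{FM24}, we use the quaternionic form of $\GSp_4$: the map
\begin{equation}\label{iso}
\begin{pmatrix}A&B\\C&D\end{pmatrix}\mapsto\begin{pmatrix}A&Bj\\j^{-1}C&j^{-1}Dj\end{pmatrix}
\end{equation}
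identifies $\GSp_4$ with
\[
G:=\{g\in\GL_2(\Mat):\bar g^{\rm t}Jg=\lambda(g)J\},\qquad J:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The Siegel parabolic subgroup $P$ is generated by the elements
\[
\nn(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \mm(a,\mu):=\begin{pmatrix}a&0\\0&\mu a\end{pmatrix}\qquad(x\in V,\ a\in\GL_2,\ \mu\in\GL_1),
\]
and $\lambda(\mm(a,\mu))=\mu\det a$. We embed $\GL_2$ in $G$ by $a\mapsto\mm(a,1)$, and we write $G,P,V$ also for the sets of $F$-points.

If $c(\pi)=0$, put $R:=\Mat(\fo)$ and $\Pi:=1$. If $c(\pi)=1$, put $R:=\smat\fo\fo\fp\fo$ and $\Pi:=\smat01\varpi0$. Let $\fD:=\Pi R=R\Pi$, so that $\fD^{-1}$ is the dual of $R$ under the trace form. The paramodular group of level $\fp^{c(\pi)}$ is
\[
K:=\Bigl\{g\in G\cap\begin{pmatrix}R&\fD^{-1}\\ \fD&R\end{pmatrix}:\lambda(g)\in\fo^\times\Bigr\},
\]
and $G=PK$ by \cite[Proposition 5.1.2]{RS}. The trace form identifies the dual of $V$ with $\Mat(F)/F$. The lattice $\CL:=V\cap\fD^{-1}$ has dual $(R+F)/F$, and we give $\CL$ volume one.

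By the tables in \cite[Appendix A]{RS}, the representation $\pi$ is of type I or IIa. Thus it is the space of smooth functions $f:G\to\tau$ with
\[
f(\nn(x)\mm(a,\mu)g)=\chi(\mu)^{-1}|\mu|^{-3/2}\tau(a)f(g),
\]
where $\chi$ is a unitary unramified character and $\tau$ is a tempered representation of $\mathrm{PGL}_2(F)$. Its $L$-parameter is $\chi\oplus\phi_\tau\oplus\chi^{-1}$. If $c(\pi)=0$, then $\tau$ is unramified. If $c(\pi)=1$, then $\tau$ is the twist of the Steinberg representation by the unramified character with value $-\varepsilon$ at $\varpi$. In both cases $\tau^{R^\times}$ is spanned by a unit vector $v$, and $\tau(\Pi)v=\varepsilon v$.

A vector $f\in\pi$ is determined by the function $f(x):=f(J\nn(x))$ on $V$. An invariant inner product is $\ip{f,f'}:=\int_V\ip{f(x),f'(x)}\,dx$, and
\begin{equation}\label{action}
\begin{gathered}
(\pi(\nn(y))f)(x)=f(x+y),\qquad(\pi(a)f)(x)=\tau(a)f(a^{-1}xa),\\
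(\pi(\mm(1,\mu))f)(x)=\chi(\mu)|\mu|^{3/2}f(\mu x).
\end{gathered}
\end{equation}
Let $f^\circ$ span $\pi^K$, normalized by $f^\circ(x)=v$ for $x\in\CL$; see \eqref{value} below. Let $f^\op$ be the vector supported on $PJ\nn(\CL)$ which agrees with $f^\circ$ there. Both vectors are fixed by $R^\times$, and $\Pi$ acts on both by $\varepsilon$.

\subsection{The Bessel integral}
Fix $\theta\in R$ with $\theta\notin\fo+\varpi R$ such that $E=F[\theta]$ is \'etale. Then
\[
\CO:=E\cap R=\fo[\theta]=\fo+\varpi^m\fo_E
\]
for some $m\geq0$. The characteristic polynomial of $\theta$ has $1+\eta$ distinct roots in $\fo/\fp$. If $m\geq1$, put $\CO':=\fo+\varpi^{m-1}\fo_E$. The condition on $\Lambda$ is that it is trivial on $F^\times\CO^\times$ and, if $m\geq1$, nontrivial on $\CO'^\times$.

Put $\psi_\theta(x):=\psi(\tr\theta x)$. A \emph{Bessel functional} is a linear form $\beta$ on $\pi$ with
\[
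\beta(\pi(t\,\nn(x))f)=\Lambda(t)\psi_\theta(x)\beta(f)\qquad(t\in E^\times,\ x\in V).
\]
Give $\CO^\times/\fo^\times$ volume one, and define
\begin{equation}\label{alpha}
\alpha(f,f'):=\int_{E^\times/F^\times}\int_V^{\rm st}\ip{\pi(t\,\nn(x))f,f'}\Lambda(t)^{-1}\psi_\theta(x)^{-1}\,dx\,dt .
\end{equation}
By \cite{Liu}, the inner integral stabilizes on large lattices and the outer one converges absolutely. The form $\alpha$ is hermitian, and $\alpha(\cdot,f')$ is a Bessel functional.

\subsection{The tree}
The vertices of the tree of $\mathrm{PGL}_2(F)$ are the homothety classes $z$ of lattices in $F^2$, and $R_z$ denotes the corresponding maximal order. A \emph{cell} is a vertex if $c(\pi)=0$, and an oriented edge if $c(\pi)=1$. Let $\sigma_0$ be a cell with stabilizer $F^\times R^\times$. For $\sigma=a\sigma_0$ and an $R^\times$-fixed vector $f\in\pi$, put
\[
R_\sigma:=aRa^{-1},\qquad v_\sigma:=\tau(a)v,\qquad f_\sigma:=\pi(a)f.
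\]
The distance $d(\sigma,\sigma')$ between edges is the distance between their midpoints. \emph{In a sum over $\sigma'$ involving $d(\sigma,\sigma')$, each edge is counted once, and is oriented in the same direction as $\sigma$ along a geodesic containing both.}

Suppose that $c(\pi)=1$. Reversing $\sigma$ multiplies $v_\sigma$ by $\varepsilon$. Since $\tau$ has no spherical vector, the $v_\sigma$ for the $q+1$ edges leaving a vertex add up to zero. By induction, the $q^n$ edges at distance $n\geq1$ on either side of $\sigma_0$ satisfy
\begin{equation}\label{steinberg}
\sum_\sigma v_\sigma=(-\varepsilon)^nv,\qquad\text{and hence}\qquad\ip{v_\sigma,v}=(-\varepsilon/q)^n .
\end{equation}

For $\xi\in\Mat(F)$, let $Z(\xi)$ be the set of vertices $z$ with $\xi\in R_z+F$. If $\xi-y$ and $\xi-y'$ are both integral over $\fo$, with $y,y'\in F$, then $y-y'\in\fo$. So one scalar $y$ serves for all $z\in Z(\xi)$. It follows that $Z(\xi)$ is a subtree, and that two cells $\sigma,\sigma'$ lie in it if and only if $\xi\in(R_\sigma\cap R_{\sigma'})+F$. If $m=0$, let $\mathcal P$ be a set of generators of the $1+\eta$ ideals of index $q$ in $\fo_E$.

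\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item If $c(\pi)=0$, then $\sigma_0$ has $1+\eta$ neighbours in $Z(\theta)$. For $m=0$ these are the $t\sigma_0$ with $t\in\mathcal P$.
\item If $\eta=1$, then $Z(\theta)$ is a line, and the two elements of $\mathcal P$ translate it by one step in opposite directions.
\item If $m=0$ and $\eta=0$, then $Z(\theta)$ is a single edge, which $\varpi_E$ reverses.
\item If $m\geq1$, then $\sigma_0$ has a vertex $y$ with only one neighbour $z$ in $Z(\theta)$. We have $E\cap R_z=\CO'$, and every neighbour of $z$ lies in $Z(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a $\theta$-stable lattice. Its neighbours in $Z(\theta)$ correspond to the $\theta$-stable lines in $L/\varpi L$. If $\theta$ is not scalar on $L/\varpi L$, there are $1+\eta$ such lines. If it is scalar, there are $q+1$; this happens exactly when $m\geq1$ and $L$ is $\CO'$-stable. For $m=0$ the lattice $L$ is free of rank one over $\fo_E$, and (1)--(3) follow.

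Let $m\geq1$. The orders of $E$ are totally ordered, so $E\cap R_y=\CO$ for some vertex $y=[L]$ of $\sigma_0$. The lattice $\CO'L$ lies strictly between $L$ and $\varpi^{-1}L$, so its class is the unique neighbour $z$ of $y$ in $Z(\theta)$. Finally, $\varpi R_z\subset R_y$ shows that $E\cap R_z$ is no larger than $\CO'$.
\end{proof}

If $c(\pi)=1$ and $m\geq1$, we choose $\sigma_0$ to point from $z$ to $y$. This is allowed because both orientations have the same stabilizer.

\section{Integrals of open-cell vectors}\label{sec3}

The Bessel integral of $f^\op$ is a toric integral for $\tau$.

\begin{lemma}\label{lem:open}
We have
\[
\alpha(f^\op,f^\op)=I:=\sum_{t\in E^\times/F^\times\CO^\times}\ip{v_{t\sigma_0},v}\Lambda(t)^{-1}.
\]
Moreover $\ip{f^\circ,f^\circ}$ equals $(1+q^{-1})(1+q^{-2})$ if $c(\pi)=0$, and $(1+q^{-1})^2$ if $c(\pi)=1$.
\end{lemma}

\begin{proof}
By \eqref{action},
\[
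\ip{\pi(t\,\nn(y))f^\op,f^\op}=\ip{\tau(t)v,v}\int_\CL\mathbf 1_\CL(t^{-1}xt+y)\,dx .
\]
This has compact support in $y$. The character $\psi_\theta$ is trivial on $\CL$ and invariant under conjugation by $t$. So integration against $\psi_\theta(y)^{-1}$ gives $\ip{\tau(t)v,v}$, which proves the first formula.

The inner product on $\pi$ is proportional to integration over $K$, the norm of $f^\circ$ is constant on $K$, and $\ip{f^\op,f^\op}=1$. Hence $\ip{f^\circ,f^\circ}^{-1}$ is the proportion of $K$ that lies in $PJ\nn(\CL)$. An element of $K$ with bottom row $(y_1,y_2)$ lies in this set if and only if $y_1$ is invertible and $y_2\in y_1\fD^{-1}$. Since $y_1\fD^{-1}+y_2R=R$, this means that $y_1\in\Pi R^\times$.

For $c(\pi)=0$, the condition says that a Lagrangian plane in $\mathbb F_q^4$ is transversal to a given one, and the proportion is $q^3/(1+q)(1+q^2)$. For $c(\pi)=1$, the reductive quotient of $K$ consists of the pairs in $\GL_2(\mathbb F_q)^2$ with equal determinants. The condition says that both lower left entries are nonzero, and the proportion is $q^2/(1+q)^2$.
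\end{proof}

Toric integrals of this type are known, see for instance \cite{CST}. We include the computation because the normalization matters.

\begin{lemma}\label{lem:toric}
We have $I=\kappa\,(1-\eta q^{-1})L(\frac12,\tau\times\AI(\Lambda))\,I_0$, where
\[
I_0:=\frac{\zeta(1)}{(1+q^{-1})L(1,\tau,\Ad)}\quad\text{if }c(\pi)=0,\qquad I_0:=1+q^{-1}\quad\text{if }c(\pi)=1.
\]
\end{lemma}

\begin{proof}
If $c(\pi)=0$, let $\lambda_\tau$ be the eigenvalue on $v$ of the sum over neighbours, and let $\gamma_n:=\ip{v_\sigma,v}$ for $d(\sigma_0,\sigma)=n$. Then $\gamma_0=1$, $(q+1)\gamma_1=\lambda_\tau$ and $q\gamma_{n+1}+\gamma_{n-1}=\lambda_\tau\gamma_n$ for $n\geq1$. With $Q(x):=1-q^{-1}\lambda_\tau x+q^{-1}x^2$, this gives
\[
\Gamma(x):=\sum_{n\geq0}\gamma_nx^n=\frac{1-\lambda_\tau x/(q^2+q)}{Q(x)},\qquad
I_0=\frac{Q(1)Q(-1)}{1+q^{-1}}=\frac{(q+1)^2-\lambda_\tau^2}{q(q+1)}=1-\gamma_2 .
\]

Let $m=0$, and put $x:=\Lambda(t)$ for some $t\in\mathcal P$ if $\eta\neq-1$. For $c(\pi)=0$, Lemma \ref{lem:tree} gives
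\[
I=1,\qquad I=1+\gamma_1x=\frac{I_0}{Q(x)},\qquad I=\Gamma(x)+\Gamma(x^{-1})-1=\frac{(1-q^{-1})I_0}{Q(x)Q(x^{-1})}
\]
for $\eta=-1,0,1$ respectively. The corresponding values of $L(\frac12,\tau\times\AI(\Lambda))^{-1}$ are $Q(1)Q(-1)$, $Q(x)$ and $Q(x)Q(x^{-1})$, as required. For $c(\pi)=1$ and $\eta=1$, \eqref{steinberg} gives
\[
I=\sum_{n\in\Z}(-\varepsilon/q)^{|n|}x^n=\frac{1-q^{-2}}{(1+\varepsilon xq^{-1})(1+\varepsilon x^{-1}q^{-1})}=(1-q^{-2})L(\tfrac12,\tau\times\AI(\Lambda)).
\]
For $c(\pi)=1$ and $\eta=0$, we have $I=1+\varepsilon x=\kappa$, and the $L$-factor is $(1+\varepsilon xq^{-1})^{-1}$. Since $\varepsilon x=\pm1$, the formula holds again.

Let $m\geq1$, so that the $L$-factor is $1$. We group the terms of $I$ into cosets of $F^\times\CO'^\times$, which is the stabilizer of $z$ in $E^\times$. Suppose that $tz\neq z$ and $t'\in\CO'^\times$. The geodesic from $y$ to $tt'y$ lies in $Z(\theta)$, so it starts through $z$ and ends through $tz$. The relative position of $\sigma_0$ and $tt'\sigma_0$ is therefore independent of $t'$. As $\Lambda$ is nontrivial on $\CO'^\times$, the coset of $t$ contributes zero.

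In the trivial coset, all cells $\sigma\neq\sigma_0$ have the same value $\gamma=\ip{v_\sigma,v}$, namely $\gamma_2$ if $c(\pi)=0$ and $-q^{-1}$ if $c(\pi)=1$. Hence $I=1-\gamma=I_0$.
\end{proof}

\section{Integrals of newforms}\label{sec4}

We now compare $f^\circ$ with $f^\op$.

\begin{proposition}\label{prop}
Every Bessel functional $\beta$ on $\pi$ satisfies
\[
\beta(f^\circ)=\frac{L(\frac12,\chi\times\AI(\Lambda))}{L(1,\chi\times\tau)L(1,\chi^2)}\,\beta(f^\op).
\]
\end{proposition}

Put
\[
X:=\chi(\varpi),\qquad u:=q^{-1/2}X,\qquad Y:=q^{-3/2}X,\qquad\mathsf L:=L(1,\chi\times\tau),
\]
so that $L(1,\chi^2)^{-1}=1-u^2$ and $\mathsf L^{-1}$ is a polynomial in $X$. Let
\[
f^\flat:=f^\circ-Y\pi(\mm(1,\varpi))f^\circ .
\]
The second term is fixed by $\nn(\varpi^{-1}\CL)$, and $\psi_\theta$ is nontrivial on $\varpi^{-1}\CL$. Therefore
\begin{equation}\label{flat}
\beta(f^\flat)=\beta(f^\circ).
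\end{equation}

\subsection{The Fourier transform of the newform}
We keep $\tau$ fixed and let $X$ vary in $\C^\times$. For $b\in\GL_2(F)$, let $\nu(b)$ be the valuation of $\det b$. Put $R^+:=R\cap\GL_2(F)$.

Given $x\in V$, write $J\nn(x)\in\nn(V)\mm(a,\mu)K$. Then $\mu\det a$ is a unit. The group $K$ preserves the lattice $\fD\oplus R$ of row vectors, and $(0,\Pi b)J\nn(x)=(\Pi b,\Pi bx)$. With $b_x:=(\mu a\Pi)^{-1}$, it follows that
\begin{equation}\label{value}
\{b\in R:bx\in\fD^{-1}\}=Rb_x,\qquad f^\circ(x)=Y^{\nu(b_x)}\tau(b_x)^{-1}v .
\end{equation}
The second formula is the transformation rule for $f^\circ$, up to a constant which is fixed by our normalization.

By the Cartan and Iwahori decompositions, the cosets in $R^\times\bs R^+$ are represented without repetition by
\begin{equation}\label{cosets}
\varpi^i\Pi^eb_\sigma\qquad(i\geq0,\ 0\leq e\leq c(\pi)).
\end{equation}
Here $\sigma$ runs over the cells, oriented relative to $\sigma_0$ according to our convention. With $n=d(\sigma_0,\sigma)$, the element $b_\sigma$ lies in $R^\times\diag(\varpi^n,1)R^\times$ or $R^\times\diag(1,\varpi^n)R^\times$ and satisfies $b_\sigma^{-1}\sigma_0=\sigma$. We have the Godement--Jacquet identity (cf.~\cite{GJ})
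\[
\sum_{b\in R^\times\bs R^+}Y^{\nu(b)}\tau(b)^{-1}v=\mathsf L\,v .
\]
For $c(\pi)=0$ this is Hecke's series. For $c(\pi)=1$, \eqref{steinberg} and \eqref{cosets} turn the left side into $(1-\varepsilon Y)^{-1}\bigl(1+2\sum_{n\geq1}(-\varepsilon Y)^n\bigr)v=(1+\varepsilon Y)^{-1}v$. Combining the identity with \eqref{value}, we get
\begin{equation}\label{series}
\mathsf L\,f^\circ(x)=\sum_{b\in R^\times\bs R^+}\mathbf 1_{\fD^{-1}}(bx)\,Y^{\nu(b)}\tau(b)^{-1}v .
\end{equation}

Thus $f^\circ$ is a formal power series in $X$ with coefficients in $C_c^\infty(V)\otimes\tau$. The same holds for every $f^\flat_\sigma$. For such a series we define, term by term,
\[
\widehat f(\xi):=\int_Vf(x)\psi(-\tr\xi x)\,dx\qquad(\xi\in\Mat(F)/F).
\]
In particular $\widehat{f^\op}(\xi)=v$ for $\xi\in R+F$. For a cell $\sigma$, put
\[
g_\xi(\sigma):=\sum_{\sigma'\subset Z(\xi)}u^{d(\sigma,\sigma')}v_{\sigma'}\quad\text{if }\sigma\subset Z(\xi),\qquad g_\xi(\sigma):=0\quad\text{otherwise}.
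\]
Put $\delta(\xi):=1+\varepsilon u$ if $c(\pi)=1$ and $(\tr\xi)^2-4\det\xi\in\fp$, and $\delta(\xi):=1$ otherwise.

\begin{lemma}\label{lem:fourier}
For every cell $\sigma$ we have $\mathsf L\,\widehat{f^\flat_\sigma}(\xi)=\delta(\xi)g_\xi(\sigma)$.
\end{lemma}

\begin{proof}
By \eqref{action}, we may take $\sigma=\sigma_0$. The lattice $V\cap b^{-1}\fD^{-1}$ has dual $(Rb+F)/F$. So the Fourier transform of $\mathbf 1_{\fD^{-1}}(bx)$ is
\[
[R+F:Rb+F]\,\mathbf 1_{Rb+F}(\xi).
\]
Let $n=d(\sigma_0,\sigma')$. We claim that
\[
Rb_{\sigma'}+F=(R\cap R_{\sigma'})+F,
\]
which has index $q^n$ in $R+F$. We also claim that, for $c(\pi)=1$, the subgroup $\fD b_{\sigma'}+F$ has index $q$ in this group and consists of its elements with discriminant in $\fp$. Conjugating by $R^\times$, we may assume that $b_{\sigma'}$ is diagonal. For $c(\pi)=1$ and $b_{\sigma'}=\diag(\varpi^n,1)$, both claims are read off from
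\[
Rb_{\sigma'}=\begin{pmatrix}\fp^n&\fo\\ \fp^{n+1}&\fo\end{pmatrix},\qquad
\fD b_{\sigma'}=\begin{pmatrix}\fp^{n+1}&\fo\\ \fp^{n+1}&\fp\end{pmatrix},\qquad
R\cap R_{\sigma'}=\begin{pmatrix}\fo&\fo\\ \fp^{n+1}&\fo\end{pmatrix}.
\]
For $\diag(1,\varpi^n)$ the three lattices are $\smat{\fo}{\fp^n}{\fp}{\fp^n}$, $\smat{\fp}{\fp^n}{\fp}{\fp^{n+1}}$ and $\smat{\fo}{\fp^n}{\fp}{\fo}$. For $c(\pi)=0$ we have $Rb_{\sigma'}=\smat{\fp^n}{\fo}{\fp^n}{\fo}$ and $R\cap R_{\sigma'}=\smat\fo\fo{\fp^n}\fo$.

The coset of $\varpi^i\Pi^eb_{\sigma'}$ therefore enters the transform of \eqref{series} with the coefficient
\[
Y^{2i+e+n}q^{3i+e+n}\varepsilon^ev_{\sigma'}=X^{2i}(\varepsilon u)^eu^nv_{\sigma'} .
\]
Summing over \eqref{cosets} gives
\[
\mathsf L\,\widehat{f^\circ}(\xi)=\sum_{i\geq0}X^{2i}\delta(\varpi^{-i}\xi)\,g_{\varpi^{-i}\xi}(\sigma_0).
\]
Finally $f^\flat(x)=f^\circ(x)-Y^2f^\circ(\varpi x)$, so $\widehat{f^\flat}(\xi)=\widehat{f^\circ}(\xi)-X^2\widehat{f^\circ}(\varpi^{-1}\xi)$. Only the term $i=0$ survives.
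\end{proof}

\begin{lemma}\label{lem:vanish}
Let $f$ be a finite linear combination of $f^\op$ and the $f^\flat_\sigma$ with coefficients in $\C[X]$. If $\widehat f$ vanishes on $\theta+\varpi^3R+F$, then $\beta(f)=0$ at $X=\chi(\varpi)$.
\end{lemma}

\begin{proof}
Let $f'$ be the average of $\psi_\theta(y)^{-1}\pi(\nn(y))f$ over $y\in\varpi^{-3}\CL$. Then $\widehat{f'}$ is the product of $\widehat f$ and the characteristic function of $\theta+\varpi^3R+F$. So $f'=0$ as a formal series. By \eqref{value}, each $f'(x)$ is a polynomial in $X$. Hence $f'=0$ for every value of $X$, and $\beta(f)=\beta(f')=0$.
\end{proof}

In the next two subsections, $\xi\in\theta+\varpi^3R$. Then $\xi$ and $\theta$ have the same characteristic polynomial modulo $\fp$. Also $Z(\xi)$ and $Z(\theta)$ agree within distance $3$ of each vertex of $\sigma_0$.

\subsection{The case $c(\pi)=0$ or $\eta=1$}
Here $\delta(\xi)=1$. The cells of $Z(\xi)$, joined when their distance is one, form a tree in which $\sigma_0$ has $1+\eta$ neighbours. (If $c(\pi)=1$, then $Z(\xi)$ is a line, and so is this tree.) As in Ihara's computation \cite{Ih},
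\begin{equation}\label{ihara}
(1+\eta u^2)\,g_\xi(\sigma_0)-u\sum_{d(\sigma_0,\sigma)=1}g_\xi(\sigma)=(1-u^2)\,v .
\end{equation}
Indeed, a cell at distance $n\geq1$ from $\sigma_0$ occurs on the left with the coefficient
\[
(1+\eta u^2)u^n-u(u^{n-1}+\eta u^{n+1})=0,
\]
while $\sigma_0$ occurs with the coefficient $1+\eta u^2-(1+\eta)u^2$. Lemmas \ref{lem:fourier} and \ref{lem:vanish} convert \eqref{ihara} into the Hecke relation
\begin{equation}\label{hecke1}
(1+\eta u^2)\,\beta(f^\flat)-u\sum_{d(\sigma_0,\sigma)=1}\beta(f^\flat_\sigma)=(1-u^2)\,\mathsf L^{-1}\beta(f^\op).
\end{equation}

The summands with $\sigma\not\subset Z(\theta)$ vanish, by the same two lemmas. If $m\geq1$, the only other summand is $\beta(f^\flat_z)$. It vanishes because $f_z^\flat$ is fixed by $\CO'^\times$. If $m=0$, the other summands are $\beta(f^\flat_{t\sigma_0})=\Lambda(t)\beta(f^\flat)$ for $t\in\mathcal P$, and
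\[
1-u\sum_{t\in\mathcal P}\Lambda(t)+\eta u^2=L(\tfrac12,\chi\times\AI(\Lambda))^{-1}.
\]
In both cases, by \eqref{flat}, the left side of \eqref{hecke1} is $L(\frac12,\chi\times\AI(\Lambda))^{-1}\beta(f^\circ)$. This is the assertion of Proposition \ref{prop}.

\subsection{The case $c(\pi)=1$ and $\eta=0$}
Here $\delta(\xi)=1+\varepsilon u$.

Suppose first that $m=0$. Then $Z(\xi)$ is the edge $\sigma_0$ and $g_\xi(\sigma_0)=v$, so
\[
\beta(f^\circ)=(1+\varepsilon u)\,\mathsf L^{-1}\beta(f^\op).
\]
Since $\varpi_E$ reverses $\sigma_0$, it acts on $f^\circ$ and $f^\op$ by $\varepsilon$. If $\Lambda(\varpi_E)\neq\varepsilon$, then $\beta(f^\circ)=\beta(f^\op)=0$. If $\Lambda(\varpi_E)=\varepsilon$, then $1+\varepsilon u=(1-u^2)L(\frac12,\chi\times\AI(\Lambda))$. The proposition holds either way.

Suppose now that $m\geq1$. Let $\sigma_0,\sigma_1,\ldots,\sigma_q$ be the edges leaving $z$; they all lie in $Z(\xi)$. Let $S_i$ be the part of the sum $g_\xi(\sigma_i)$ coming from $\sigma_i$ and the edges beyond it, as seen from $z$, and put $S:=\sum_iS_i$. Since $y$ has only one neighbour in $Z(\xi)$, we have $S_0=v$. The remaining edges in $g_\xi(\sigma_i)$ point towards $z$, so
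\[
g_\xi(\sigma_i)=S_i+\varepsilon u(S-S_i),\qquad\sum_{i=0}^qg_\xi(\sigma_i)=(1+q\varepsilon u)S .
\]
Eliminating $S$ gives
\[
(1+q\varepsilon u)\,g_\xi(\sigma_0)-\varepsilon u\sum_{i=0}^qg_\xi(\sigma_i)=(1+q\varepsilon u)(1-\varepsilon u)\,v .
\]
We multiply by $\delta(\xi)$ and apply Lemmas \ref{lem:fourier} and \ref{lem:vanish} to obtain
\begin{equation}\label{hecke2}
(1+q\varepsilon u)\,\beta(f^\flat)-\varepsilon u\,\beta\Bigl(\sum_{i=0}^qf^\flat_{\sigma_i}\Bigr)=(1+q\varepsilon u)(1-u^2)\,\mathsf L^{-1}\beta(f^\op).
\end{equation}
The vector $\sum_if^\flat_{\sigma_i}$ is fixed by $R_z^\times\supset\CO'^\times$, so $\beta$ vanishes on it. Moreover $1+q\varepsilon u\neq0$, because $|qu|=q^{1/2}$. As $L(s,\chi\times\AI(\Lambda))=1$, equations \eqref{flat} and \eqref{hecke2} complete the proof of Proposition \ref{prop}.

\subsection{Proof of Theorem \ref{thm:local}}
We apply Proposition \ref{prop} in each variable of the hermitian form $\alpha$ and use Lemma \ref{lem:open}. This gives
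\[
\alpha(f^\circ,f^\circ)=\biggl|\frac{L(\frac12,\chi\times\AI(\Lambda))}{L(1,\chi\times\tau)L(1,\chi^2)}\biggr|^2I .
\]
From the parameter $\chi\oplus\phi_\tau\oplus\chi^{-1}$ we have
\begin{align*}
L(\tfrac12,\pi\times\AI(\Lambda))&=|L(\tfrac12,\chi\times\AI(\Lambda))|^2L(\tfrac12,\tau\times\AI(\Lambda)),\\
L(1,\pi,\Ad)&=|L(1,\chi\times\tau)L(1,\chi^2)|^2\zeta(1)L(1,\tau,\Ad).
\end{align*}
Lemma \ref{lem:toric} now yields
\[
\frac{\alpha(f^\circ,f^\circ)}{\ip{f^\circ,f^\circ}}=\kappa\,(1-\eta q^{-1})\frac{L(\frac12,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)}\cdot\frac{\zeta(1)L(1,\tau,\Ad)I_0}{\ip{f^\circ,f^\circ}} .
\]
If $c(\pi)=0$, the last fraction is $\zeta(2)^2/(1+q^{-2})=\zeta(2)\zeta(4)$. If $c(\pi)=1$, then $L(1,\tau,\Ad)=\zeta(2)$ and the fraction is $\zeta(2)^2=(1+q^{-2})\zeta(2)\zeta(4)$. \qed

\begin{remark}\label{rem:CMS}
Let $c(\pi)=0$ and $m\geq1$. In \cite{CMS} the character of $V$ is attached to the maximal order, and the spherical vector is translated instead. This multiplies the measure on $V$ by $q^{-3m}$. Giving $\fo_E^\times/\fo^\times$ volume one multiplies the measure on the torus by $q^{-m}L(1,\chi_E)$, where $\chi_E$ is the quadratic character of $E$. With this measure, and in their notation,
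\[
J_{\Lambda,\theta}(\phi^{(0,m)})=q^{-4m}\,\frac{\zeta(2)\zeta(4)L(1,\chi_E)}{L(1,\pi,\Ad)} .
\]
The bound proved in \cite[Proposition 2.2]{CMS} is $O((m+1)^6q^{-4m})$.
\end{remark}

\section{Central values of twisted spin $L$-functions}\label{sec5}

We return to the newform $\Phi$. We use the following consequences of Arthur's classification, due to Schmidt \cite{S18,S20}. For squarefree $N$, the space $S_k(K(N))$ is spanned by Gritsenko lifts and by eigenforms whose transfer to $\GL_4$ is cuspidal. For a newform of the second kind, each $\pi_p$ is generic, of conductor $1$ if $p\mid N$ and $0$ otherwise.

\subsection{Ring class characters}
Let $R:=\smat\Z\Z{N\Z}\Z$. To $T=[Na,b,c]\in\CQ_N$ we attach
\[
\theta_T:=\begin{pmatrix}0&-c\\Na&b\end{pmatrix}=j^{-1}T+\frac b2\in R .
\]
Modulo scalars, the form $T[\gamma]/\det\gamma$ corresponds to $\gamma^{-1}\theta_T\gamma$. The form $T$ is primitive if and only if $\theta_T\notin\Z+pR$ for all $p$.

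Let $T$ be primitive, of any discriminant $\Delta=\Delta_0M^2<0$. Put $\theta:=\theta_T$, $E:=\Q[\theta]$ and $\CO:=E\cap R=\Z[\theta]$. Let $h:=\#\Pic(\CO)$ and $w:=\#\CO^\times$. By strong approximation, every finite id\`ele $t$ of $E$ can be written as $t=\gamma u$ with $\gamma\in\GL_2(\Q)^+$ and $u\in\widehat R^\times$. Put $T_t:=T[\gamma]/\det\gamma$.

Call $T'\in\CQ_N$ \emph{locally conjugate} to $T$ if $\theta_{T'}$ is $\widehat R^\times$-conjugate to $\theta$ modulo scalars. Such a $T'$ has discriminant $\Delta$, hence equals $T[\gamma]/\det\gamma$ for some $\gamma\in\GL_2(\Q)^+$. It follows that $t\mapsto T_t$ is a bijection from $\Pic(\CO)=\widehat E^\times/E^\times\widehat\CO^\times$ onto the set of $\Gamma_0(N)$-classes locally conjugate to $T$, and that $w(T_t)=w$. For a character $\Lambda$ of $\Pic(\CO)$, put
\[
\mathcal B(T,\Lambda):=\frac1w\sum_{t\in\Pic(\CO)}\Lambda(t)^{-1}a(T_t).
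\]
We call $\Lambda$ primitive if it does not factor through the Picard group of a larger order.

\begin{theorem}\label{thm:ring}
There is a constant $c_k>0$, depending only on $k$, such that for all primitive $T$ and primitive $\Lambda$,
\[
\frac{|\mathcal B(T,\Lambda)|^2}{\ip{\Phi,\Phi}}=\frac{c_k}{N}\,|\Delta|^{k-1}\frac{L(\frac12,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)}\prod_{\substack{p\mid\gcd(N,\Delta)\\p\nmid M}}\bigl(1+\varepsilon_p\Lambda(\mathfrak P)\bigr),
\]
where $\mathfrak P$ is the prime of $\CO$ above $p$.
\end{theorem}

\begin{proof}
Let $\psi$ be the standard character of $\A/\Q$, and let $\varphi\in\pi$ be the adelic lift of $\Phi$. For $\varphi'\in\pi$, put
\[
\varphi'_\theta(g):=\int_{V(\Q)\bs V(\A)}\varphi'(\nn(x)g)\psi_\theta(x)^{-1}dx,\qquad
\mathcal I(\varphi'):=\int_{\A^\times E^\times\bs\A_E^\times}\varphi'_\theta(t)\Lambda(t)^{-1}dt .
\]
The measures are Tamagawa measures, of total volume $1$ and $2$. Write $dx=\prod dx_v$ and $dt=C\prod dt_v$. Since $\pi$ is tempered and has cuspidal transfer, \cite[Theorem 1.2]{FM24} states that a pure tensor $\varphi'\neq0$ satisfies
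\begin{equation}\label{FM}
\frac{|\mathcal I(\varphi')|^2}{\ip{\varphi',\varphi'}}=\frac C2\,\mathscr L\cdot\frac{\alpha_\infty(\varphi'_\infty,\varphi'_\infty)}{\ip{\varphi'_\infty,\varphi'_\infty}}\prod_{p}\frac{\alpha_p(\varphi'_p,\varphi'_p)}{\mathscr L_p\ip{\varphi'_p,\varphi'_p}},\qquad
\mathscr L:=\frac{\zeta(2)\zeta(4)L(\frac12,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)L(1,\chi_E)} .
\end{equation}
Here $\zeta$ is the Riemann zeta function, $\mathscr L_p$ is the Euler factor of $\mathscr L$, and the archimedean $L$-factors have been cancelled. In $\alpha_\infty$, the integral over $V(\R)$ is the Fourier transform of a tempered distribution, evaluated at $\theta$.

At finite places we take the measures of \S\ref{sec2}. Then $dx_\infty$ is $N$ times a fixed Lebesgue measure. We give $\C^\times/\R^\times$ volume one, so that $C=w/h$.

\emph{The period.} Choose $A\in\GL_2(\R)^+$ with $T[A]=1_2$; thus $\det A=(|\Delta|/4)^{-1/2}$. Put $\varphi':=\pi(\mm(A,\det A^{-1}))\varphi$. This vector is fixed by $E_\infty^\times$, because $A^{-1}E_\infty^\times A=\R^\times\mathrm{SO}(2)$. Under \eqref{iso}, $\psi_\theta$ becomes the character $B\mapsto\psi(\tr TB)$. Hence the Fourier expansion of $\Phi$ gives
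\[
\varphi'_\theta(1)=(|\Delta|/4)^{-k/2}e^{-4\pi}a(T).
\]
For $t=\gamma u$, left invariance under $\gamma$ and right invariance under $u$ show that $\varphi'_\theta(t)$ is the same quantity for the pair $(T_t,(\det\gamma)^{1/2}\gamma^{-1}A)$. Therefore
\[
\mathcal I(\varphi')=\frac{2w}{h}(|\Delta|/4)^{-k/2}e^{-4\pi}\,\mathcal B(T,\Lambda).
\]
The covolume of $K(N)$ is $\prod_{p\mid N}(p^2+1)$ times that of $\Sp_4(\Z)$. So $\ip{\varphi',\varphi'}$ is an absolute constant times $\ip{\Phi,\Phi}\prod_{p\mid N}(p^2+1)^{-1}$.

\emph{The real place.} Conjugation by $\mm(A,\det A^{-1})$ replaces $T$ by $1_2$ and has Jacobian $(\det A)^3$ on $V(\R)$. The archimedean ratio in \eqref{FM} is therefore
\[
N(|\Delta|/4)^{-3/2}a_k,
\]
where $a_k$ depends only on $\pi_\infty$ and its lowest weight vector, that is, only on $k$. We have $a_k\geq0$, since it is a value of the Fourier transform of a positive definite function. To see that $a_k\neq0$, take any $T$, primitive or not, with $a(T)\neq0$. Then $t\mapsto\varphi'_\theta(t)$ is a nonzero function on the compact group $\A^\times E^\times E_\infty^\times\bs\A_E^\times$. So $\mathcal I(\varphi')\neq0$ for some character $\Lambda$ of this group, and \eqref{FM} forces $a_k\neq0$.

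\emph{The finite places.} Theorem \ref{thm:local} applies at every $p$, with $\eta=\kro\Delta p$. The factor at $p$ in \eqref{FM} is
\[
\kappa_p\,(1+p^{-2})^{c(\pi_p)}\Bigl(1-\kro\Delta pp^{-1}\Bigr)L_p(1,\chi_E).
\]
The product over $p$ of the last two terms changes $L(1,\chi_E)$ in the denominator of $\mathscr L$ into
\[
\prod_p\Bigl(1-\kro\Delta pp^{-1}\Bigr)^{-1}=\frac{2\pi h}{w|\Delta|^{1/2}},
\]
by the class number formula for $\CO$.

We substitute these values in \eqref{FM}. The factors $(w/h)^2$ cancel, and the exponent of $|\Delta|$ is $k-\frac32+\frac12$. The level contributes $N\prod_{p\mid N}(1+p^{-2})(p^2+1)^{-1}=N^{-1}$. The product of the $\kappa_p$ is the product in the statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Delta=\ell D$. The number of $\rho\in\Z/2N\Z$ with $\rho^2\equiv\Delta\pmod{4N}$ is $\prod_{p\mid N}\bigl(1+\kro\Delta p\bigr)$. If it is zero, both sides of the formula vanish. Otherwise fix such a $\rho$ and put
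\[
T_\rho:=[(\rho^2-\Delta)/4,\ \rho,\ 1].
\]
This form is primitive, with $g(T_\rho)=1$ and $\chi_\ell(T_\rho)=1$.

Let $\Lambda:=\chi_\ell\circ\mathrm N_{E/\Q}=\chi_D\circ\mathrm N_{E/\Q}$, so that $\AI(\Lambda)=\chi_\ell\boxplus\chi_D$. By the conductor--discriminant formula, the conductor of $\Lambda$ has norm $|\ell D/\Delta_0|=M^2$. A character of $E_p^\times/\Q_p^\times$ has conductor $p^m\fo_{E_p}$, where $m$ is the least integer for which it is trivial on $(\Z_p+p^m\fo_{E_p})^\times$. Hence $\Lambda$ is a primitive character of $\Pic(\CO)$.

\begin{lemma}\label{lem:genus}
We have $B_\ell(D,\rho)=\mathcal B(T_\rho,\Lambda)\prod_{p\mid\gcd(N,M)}(1+\varepsilon_ps_p)$.
\end{lemma}

\begin{proof}
We first sort the primitive forms of discriminant $\Delta$ by local conjugacy; compare \cite[\S I.1]{GKZ}. At $p$, the $R_p^\times$-conjugacy classes correspond to the $E_p^\times$-orbits of cells $\sigma$ with $E_p\cap R_\sigma=\CO_p$. Proper $\CO_p$-lattices are principal, so the vertices $z$ with $E_p\cap R_z=\CO_p$ form one orbit. In particular there is one class if $p\nmid N$.

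For $p\mid N$ we use Lemma \ref{lem:tree}. If $p\nmid\Delta$, there are two classes, distinguished by $b$ modulo $2p$. If $p\mid\Delta$ and $p\nmid M$, there is one class. If $p\mid M$, there are two classes, given by the two orientations of $\sigma_0$. They are distinguished by whether $\theta_T$ is scalar modulo $p\Mat(\Z_p)$, that is, by whether $p\mid g(T)$. Thus, once $b\equiv\rho\pmod{2N}$ is fixed, the local conjugacy class of $T$ is determined by the divisor $g(T)$ of $\gcd(N,M)$.

The classes with $g=1$ are the $T_t$ for $T=T_\rho$. If $t=\gamma u$, then $T[t]=\mathrm N(t)T$ gives $T_t=\det(u)\,T[u^{-1}]$ over $\widehat\Z$. By genus theory, for $p\mid\ell$ the local character $\chi_{\ell,p}$ is constant on the unit values of $T$. Since $\det u=\mathrm N(t)/\det\gamma$ with $\det\gamma\in\Q_{>0}$, we get
\[
\chi_\ell(T_t)=\prod_{p\mid\ell}\chi_{\ell,p}(\det u_p)=\Lambda(t).
\]
So these classes contribute $\mathcal B(T_\rho,\Lambda)$.

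Let $p\mid\gcd(N,M)$, and let $W=\smat{px_1}{x_2}{Nx_3}{px_4}$ be an Atkin--Lehner matrix of determinant $p$. The map $T\mapsto T':=T[W]/p$ switches the local class at $p$ and preserves all the others. It is therefore a bijection from the classes with a given invariant $g$ prime to $p$ onto those with invariant $gp$. We have $w(T')=w(T)$ and $a(T')=\varepsilon_pa(T)$. Moreover $\widetilde T=T[\diag(1,g)]/g$, and
\[
p^{-1}\diag(1,g)^{-1}\,W\diag(1,gp)=\begin{pmatrix}x_1&gx_2\\Nx_3/gp&px_4\end{pmatrix}\in\mathrm{SL}_2(\Z).
\]
So $\widetilde{T'}$ and $\widetilde T$ are $\mathrm{SL}_2(\Z)$-equivalent, and $\chi_\ell(T')=s_p\chi_\ell(T)$. Summing over $g$ gives the lemma.
\end{proof}

If $p\mid N$ divides exactly one of $\ell$ and $D$, then $\Lambda(\mathfrak P)=\chi_\ell(p)+\chi_D(p)$. By Theorem \ref{thm:ring} and Lemma \ref{lem:genus}, $|B_\ell(D,\rho)|$ is independent of $\rho$, and
\[
B_\ell(D)^2=\frac14\Bigl(\prod_{p\mid N}e_p\Bigr)\frac{c_k\ip{\Phi,\Phi}}{N\,L(1,\pi,\Ad)}\,|\Delta|^{k-1}L(\tfrac12,\pi\otimes\chi_\ell)L(\tfrac12,\pi\otimes\chi_D).
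\]
In the three cases of the definition of $\alpha_p^*$, the factor $e_p$ is respectively
\[
\bigl(1+\chi_\ell(p)\chi_D(p)\bigr)^2,\qquad1+\varepsilon_p\Lambda(\mathfrak P),\qquad(1+\varepsilon_ps_p)^2 .
\]
In each case $e_p=2\alpha_p^*$. Finally, $L(s,\pi,\Ad)$ is positive for $s>1$, and it is finite and nonzero at $s=1$. So $k_\Phi>0$. \qed

\subsection{Proof of Corollary \ref{cor}}
We begin with (2). If $\gcd(N,\ell D)=1$, then $\prod\alpha_p^*=\alpha_{\ell D}$. Suppose that $\gcd(N,\ell D)$ is a prime $p$ dividing only one of $\ell$ and $D$. The two products still agree, unless $\alpha_{\ell D}\neq0$ and $\varepsilon_p(\chi_\ell(p)+\chi_D(p))=-1$. In that case $B_\ell(D)=0$ by Theorem \ref{thm:main}. The root number of $\pi\otimes\chi_D$ is
\[
(-1)^k\prod_{p'\mid N,\ p'\nmid D}\chi_D(p')\varepsilon_{p'}
\]
by \cite[Lemma 1.1]{RT16}, and likewise for $\ell$. So the two root numbers have product $-1$, and the right side of \eqref{conjC} vanishes too.

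For (1), take $\ell=1$ and $N=p$ in (2). Since $k$ is even, $B_1(D,-\rho)=B_1(D,\rho)$, and so $|A(D)|=B_1(D)$. Thus \eqref{conjA} holds with $C_\Phi=k_\Phi L(\frac12,\pi)$. This is nonnegative by the theorem of Lapid and Rallis \cite{LR}.

For (3), let $N=3$ and $(\ell,D)=(-3,12)$. Then $\Delta=-36$, $\Delta_0=-4$ and $\alpha_{\ell D}=0$, so Conjectures B and C both predict that $B_{-3}(12)=0$. Here $\rho=0$, $s_3=1$ and $h=w=2$. By the proof of Lemma \ref{lem:genus} there are four primitive classes, and
\begin{equation}\label{four}
2B_{-3}(12,0)=a([9,0,1])-a([9,6,2])+a([3,0,3])-a([6,6,3]).
\end{equation}
The coefficient of a Gritsenko lift \cite{Gr} at a primitive $T$ depends only on the discriminant and on $b$ modulo $2N$. So \eqref{four} vanishes on Gritsenko lifts.

Let $\Psi\in S_6(K(3))$ be the Gritsenko lift of the Jacobi cusp form of weight $6$ and index $3$
\[
\phi:=\mathsf q\,(\mathsf z^{1/2}-\mathsf z^{-1/2})^6\prod_{n\geq1}(1-\mathsf q^n)^{12}(1-\mathsf q^n\mathsf z)^6(1-\mathsf q^n\mathsf z^{-1})^6,
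\]
which is the sixth power of the product of Dedekind's eta function and the odd Jacobi theta function. The coefficients of $\Psi$ at $[3a,b,c]$ are symmetric in $a$ and $c$, hence so are those of $\Psi^2\in S_{12}(K(3))$. The coefficients of $\Psi^2$ vanish for $a=1$. For $a=2$ they are the coefficients of $\mathsf q^c\mathsf z^b$ in
\[
\phi^2=(\mathsf z^6-12\mathsf z^5+\cdots+\mathsf z^{-6})\bigl(\mathsf q^2-(24+12\mathsf z+12\mathsf z^{-1})\mathsf q^3+\cdots\bigr).
\]
The coefficient of $\mathsf q^3\mathsf z^6$ is $-24+144=120$. So \eqref{four} takes the value $-240$ on $\Psi^2$.

Consequently \eqref{four} is nonzero on some eigenform in $S_{12}(K(3))$ with cuspidal transfer to $\GL_4$. This eigenform is new, because $S_{12}(\Sp_4(\Z))$ is spanned by a Saito--Kurokawa lift. \qed

\begin{remark}
One case of the conjectures is not decided here: that of a newform of weight $2$ which violates the Ramanujan conjecture. No such form is expected to exist. To treat it by our method, one would need \eqref{FM} for nontempered representations with generic parameter.
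\end{remark}

\end{document}
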